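\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\qq}{\mathbb{Q}}

\title[Clusters and sharp thresholds in the wild case]{Clusters and sharp thresholds for cyclic covers of the line in the wild case}
\author{Claude}
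\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiore and Yelton computed the toric rank of a hyperelliptic curve $y^2=f(x)$ in residue characteristic $2$ by comparing the relative depth of each even cluster of roots with a threshold. They bounded this threshold from above and, under a parity hypothesis, from below.

We construct thresholds and prove a toric rank formula for all curves $y^n=f(x)$, where $n$ may be divisible by any power of the residue characteristic. For each cluster picture, the possible thresholds form an interval, and we give a closed formula for its maximum. Under the analog of the parity hypothesis, we find the least threshold in terms of two power series over the residue field. For hyperelliptic curves we remove the hypothesis and compute the exact interval for every cluster picture. We deduce exactly which cluster pictures determine the toric rank of a hyperelliptic curve.
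\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the loops in the semistable reduction of a cyclic cover of the projective line. If the degree is prime to the residue characteristic $p$, the distances between the branch points determine these loops. If $p$ divides the degree they no longer do, and our purpose is to find out how much they still determine.

\subsection{Our main problem}

Let $K$ be a complete algebraically closed field of characteristic $0$ with a valuation $v$ onto $\qq$. Its residue field $k$ has characteristic $p>0$, and we normalize $v(p)=1$. For instance, $K$ may be the completed algebraic closure of a complete discretely valued field of mixed characteristic. Let $Y$ be the smooth projective curve given by
\[
y^n=f(x)=\prod_{a\in\RR}(x-a)^{m_a},
\]
where $n\geq2$, $|\RR|\geq2$, and no prime divides $n$ and all the $m_a$. We put $m_\infty=-\deg f$. The \emph{toric rank} of $Y$ is the first Betti number of the dual graph of a semistable reduction.

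A \emph{cluster} is a non-empty intersection $\fs$ of $\RR$ with a disc. Its \emph{weight} is $m(\fs)=\sum_{a\in\fs}m_a$ and its \emph{depth} is $d_+(\fs)=\min_{a,a'\in\fs}v(a-a')$. If $\fs\neq\RR$, it is a \emph{child} of the smallest cluster $\fs'$ strictly containing it; we put $d_-(\fs)=d_+(\fs')$ and call $\delta(\fs)=d_+(\fs)-d_-(\fs)$ the \emph{relative depth}. We call $\fs$ \emph{internal} if $1<|\fs|<|\RR|$. Two weighted finite sets have the same \emph{cluster picture} if they are identified by a bijection preserving weights and valuations of differences.

Suppose that $n=p=2$ and that $f$ is squarefree of degree $2g+1$. The main theorem of Fiore and Yelton \cite[Theorem 1.5]{FY} attaches a threshold $B_{f,\fs}$ to each even cluster and computes the toric rank from the clusters with $\delta(\fs)>B_{f,\fs}$. It gives the estimates
\begin{equation}\label{eq FY}
\frac{2}{|\fs|-1}+\frac{2}{2g+1-|\fs|}\leq B_{f,\fs}\leq4,
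\end{equation}
the first under the hypothesis that $\fs$ and $\fs'$ each have an odd child. We ask what replaces this theorem for general $n$, and which thresholds actually occur for a given cluster picture.

\subsection{A summary of our main results}

For an integer $e\geq1$, set
\[
\tau(e)=v(e)+\tfrac1{p-1}\ \text{ if }p\mid e,\qquad\tau(e)=0\ \text{ if }p\nmid e.
\]
If $F$ is a power series with integral coefficients and constant term $1$, let $b_e(F)$ be the least $b\geq0$ such that $F^{1/e}$ converges on the open disc $v(z)>b$.

For each internal cluster $\fs$, fix a center $\alpha\in\fs$ and scalars $\gamma_\pm$ of valuation $d_\pm(\fs)$. Following \cite[\S6.3]{FY}, put
\[
f_+(z)=\prod_{a\in\fs}\Big(1-\frac{a-\alpha}{\gamma_+}z\Big)^{m_a},\qquad
f_-(z)=\prod_{a\in\RR\smallsetminus\fs}\Big(1-\frac{\gamma_-}{a-\alpha}z\Big)^{m_a}.
\]
We define the \emph{threshold}
\[
B_e(f,\fs)=b_e(f_+)+b_e(f_-),
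\]
and we say that $\fs$ is \emph{$e$-viable} if $e\mid m(\fs)$ and $\delta(\fs)>B_e(f,\fs)$.

Let $\fs^\vee$ be the image of the weighted set $(\RR\cup\{\infty\})\smallsetminus\fs$ under $x\mapsto(x-\alpha)^{-1}$; its cluster picture is determined by that of $\RR$. Writing $e_\fc=e/\gcd(e,m(\fc))$, we put
\[
M_e(\fs)=\max_{\fc\subsetneq\fs}\big\{\tau(e_\fc)-d_-(\fc)+d_+(\fs)\big\}\geq0,
\]
where $\fc$ runs over clusters, singletons included. We define $M_e(\fs^\vee)$ in the same way. Finally, for $\bar F=1+\sum_{j\geq1}\bar F_jz^j\in k[[z]]$, we put
\[
\mu_e(\bar F)=\max\Big\{\frac{\tau(e)-v(j)}{j}\ :\ \bar F_j\neq0,\ v(j)<v(e)\Big\},\qquad\max\varnothing=0.
\]

\begin{thm}\label{thm main}
Let $e>1$ run over the divisors of $n$, and let $\fs$ run over the internal clusters.
\begin{enumerate}[(a)]
\item For $d_-(\fs)<b<d_+(\fs)$, let $\eta_{\alpha,b}$ be the Berkovich point of the disc $v(x-\alpha)\geq b$. The number of points of $Y^{\mathrm{an}}$ above it is divisible by $e$ if and only if $e\mid m(\fs)$ and
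\[
d_-(\fs)+b_e(f_-)<b<d_+(\fs)-b_e(f_+).
\]
If $\fs$ is $n$-viable, then above the corresponding annulus lie $n$ disjoint annuli of thickness $\delta(\fs)-B_n(f,\fs)$.
\item Let $\BB_e=\{a\in\RR\cup\{\infty\}:e\nmid m_a\}$. Call two of its points equivalent if every $e$-viable cluster contains both or neither, and let $c_e$ be the number of classes. With $\varphi$ denoting Euler's function, the toric rank of $Y$ is
\[
\sum_{e\mid n,\ e>1}\varphi(e)(c_e-1).
\]
\item Suppose that $e\mid m(\fs)$. As $f$ ranges over the polynomials with a given cluster picture, the values of $B_e(f,\fs)$ form an interval of $\qq$ whose largest element is
\[
M_e(\fs)+M_e(\fs^\vee)\leq2\tau(e).
\]
A single polynomial attains these maxima for all $e$ and $\fs$. It has the least toric rank among the polynomials with that cluster picture.
\item Suppose that $p\mid e$ and $e\mid m(\fs)$. Then
\[
B_e(f,\fs)\geq\mu_e(\bar f_+)+\mu_e(\bar f_-).
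\]
Suppose also that $\fs$ and $\fs^\vee$ have respectively $N_+>0$ and $N_->0$ children of weight prime to $p$. Then equality holds for some polynomial with the same cluster picture and the same $\bar f_\pm$, and the right-hand side is at least $\frac{\tau(e)}{N_+-1}+\frac{\tau(e)}{N_--1}$.
\end{enumerate}
\end{thm}

For $n=p=2$ we have $\tau(2)=2$ and $B_2(f,\fs)=B_{f,\fs}$ (see \S\ref{sec types}). Parts (a) and (b) then recover the thicknesses and the toric rank in \cite[Theorem 1.5]{FY}, while (c) and (d) sharpen \eqref{eq FY}. In this case we can also drop the hypothesis in (d).

\begin{dfn}\label{dfn list}
To an even cluster $\fs$ we attach a list $L(\fs)=(\lambda_1\leq\dots\leq\lambda_h)$.
\begin{enumerate}[(i)]
\item If $\fs$ has $2h>0$ odd children, then $L(\fs)$ consists of $h$ zeros.
\item Otherwise, for each child $\fc$, form a \emph{shifted list} by adding $(2l-1)\delta(\fc)$ to the $l$th entry of $L(\fc)$ for every $l$. Merge the shifted lists, keeping repetitions, and delete every entry that exceeds the last entry of some shifted list.
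\end{enumerate}
\end{dfn}

\begin{thm}\label{thm hyperelliptic}
Let $n=p=2$, and fix the cluster picture of a squarefree polynomial of odd degree. Let $\fs$ be an even cluster, with $L(\fs)=(\lambda_1,\dots,\lambda_h)$ and $L(\fs^\vee)=(\lambda^\vee_1,\dots,\lambda^\vee_{h^\vee})$. Writing $t^+=\max\{t,0\}$, put
\[
B^{\min}_\fs=\frac{(2-\lambda_h)^+}{2h-1}+\frac{(2-\lambda^\vee_{h^\vee})^+}{2h^\vee-1},\qquad
B^{\max}_\fs=(2-\lambda_1)^++(2-\lambda_1^\vee)^+.
\]
The values of $B_{f,\fs}$ for polynomials $f$ with this cluster picture are exactly the rational numbers in $[B^{\min}_\fs,B^{\max}_\fs]$.
\end{thm}

\begin{cor}\label{cor determined}
In the situation of Theorem \ref{thm hyperelliptic}, the cluster picture determines the toric rank if and only if the even clusters with $\delta(\fs)>B^{\min}_\fs$ and those with $\delta(\fs)>B^{\max}_\fs$ cut $\RR\cup\{\infty\}$ into the same classes.
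\end{cor}

For $n>2$ our description of the left endpoint is less complete. Theorem \ref{thm main}(d) reduces it to minimizing $\mu_e$ over the positions of finitely many points of $k$. We do not determine it in general when all children of $\fs$ or of $\fs^\vee$ have weight divisible by $p$. We also do not study the components of positive genus of the reduction.

\subsection{Comparison to other works}

The tame case is treated in \cite{BW,DDMM}. The notion of a threshold, the factors $f_\pm$ and the totally odd decompositions used in \S\ref{sec hyperelliptic} come from \cite{FY}. The main theorem of the later paper \cite{FY2} has the same bounds \eqref{eq FY}. Gehrunger and Pink \cite{GP} compute the stable marked reduction for $n=p=2$ and classify it in genus $2$, and Gehrunger \cite{Ge} proves further properties in arbitrary genus. For prime $n$, Yelton \cite{Ye} characterizes by their cluster pictures the curves whose toric rank equals their genus, and he suggests that the results of \cite{FY2} should extend to prime degree. Theorem \ref{thm main} provides such an extension in every degree. Bradley \cite{Br} studied the branch points of cyclic covers by Mumford curves, and splitting radii of $\mu_p$-torsors on annuli appear in \cite{Ga}.

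Three of our tools adapt known ideas. The proof of Lemma \ref{lemma young} is the usual small-radius estimate for $p$-adic differential equations \cite{Yo}. Lemma \ref{lemma lift} uses the exponentials of Matsuda and Pulita \cite{Ma,Pu}; see \cite{Ke} for their relation to cyclic covers. Proposition \ref{prop moving} is a patching argument in the spirit of those of Henrio \cite{He} and Brezner--Temkin \cite{BT} for covers of degree $p$. The minimization left in Theorem \ref{thm main}(d) involves the existence of logarithmic differentials with prescribed residues, a problem studied in \cite{He,BWZ}.

\subsection{Outline of the paper}

We prove parts (a) and (b) of Theorem \ref{thm main} in \S\ref{sec toric}, part (c) in \S\ref{sec largest}, and part (d) in \S\ref{sec smallest}. Theorem \ref{thm hyperelliptic} and its corollary are proved in \S\ref{sec hyperelliptic}. We close with examples in \S\ref{sec examples}.

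\subsection{Notations and conventions}

We write $\OO$ for the valuation ring, $\fm$ for its maximal ideal, and a bar for coefficientwise reduction. We put $\UU=1+z\OO[[z]]$ and $v_b(\sum c_jz^j)=\inf_j\{v(c_j)+jb\}$. The \emph{order} of a series is its least exponent. For a weighted set $\fs$ we write $f_\fs=\prod_{a\in\fs}(x-a)^{m_a}$. On an open subset of the Berkovich line, ``$e$th power'' means $e$th power of a meromorphic function.

We use the \emph{Motzkin factorization} \cite{Mo}: for $b\in\qq$, each unit on the circle $v(z)=b$ is uniquely a product $cz^mU_0U_\infty$, where $c\in K^\times$, $m\in\mathbb Z$, and $U_0$, $U_\infty$ are units on the discs $v(z)\geq b$, $v(z)\leq b$ taking the value $1$ at $0$, $\infty$ respectively. By uniqueness, a unit is an $e$th power if and only if $e\mid m$ and $U_0$, $U_\infty$ are $e$th powers on their discs.

\section{Clusters and the toric rank}\label{sec toric}

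In this section we locate the points of the Berkovich line near which $f$ is an $e$th power, and we use them to count loops.

\subsection{Roots of power series}

\begin{lemma}\label{lemma basic}
Let $F,G\in\UU$ and $m\in\mathbb Z$, and put $e'=e/\gcd(e,m)$.
\begin{enumerate}[(a)]
\item For $b\geq0$, we have $b\geq b_e(F)$ if and only if $v_b(F^{1/e})\geq0$.
\item We have $b_e(FG^{\pm1})\leq\max\{b_e(F),b_e(G)\}$, with equality if $b_e(F)\neq b_e(G)$. The inequality extends to $z$-adically convergent infinite products.
\item The series $(1+w)^{m/e}$ converges for $v(w)>\tau(e')$. For $\alpha,\epsilon\in\OO$, we have
\[
b_e\Big(\big(1+\tfrac{\epsilon z}{1-\alpha z}\big)^m\Big)=(\tau(e')-v(\epsilon))^+.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On any disc $v(z)>b\geq0$ where $F^{1/e}$ converges, it has absolute value $1$. This gives (a). Part (b) follows because the series with constant term $1$ and $v_b\geq0$ form a $z$-adically closed group. For (c), the coefficient $\binom{m/e}{j}$ is integral if $p\nmid e'$, and otherwise has valuation $-jv(e')-v(j!)$. It remains to note that $v(j!)/j\to1/(p-1)$ and that $z/(1-\alpha z)$ is an automorphism of each disc $v(z)>b\geq0$.
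\end{proof}

\subsection{Separating the roots}

Let $\pi:Y^{\mathrm{an}}\to\mathbb P^{1,\mathrm{an}}$ be the covering map. Let $Z_e$ be the closed set of points having no neighborhood on which $f$ is an $e$th power. A classical point lies in $Z_e$ exactly when it lies in $\BB_e$. Any other point lies outside $Z_e$ exactly when $f$ is an $e$th power in its completed residue field: approximate the root by a rational function and apply the binomial series. Kummer theory now shows that, for $e\mid n$,
\begin{equation}\label{eq fibre}
e\text{ divides }|\pi^{-1}(\eta)|\iff\eta\notin Z_e.
\end{equation}

\begin{lemma}\label{lemma separate}
Let $\alpha\in K$ and $b\in\mathbb R$, and suppose that no root $a$ has $v(a-\alpha)=b$. Put $\fs=\{a\in\RR:v(a-\alpha)>b\}$, which may be empty. Then $\eta_{\alpha,b}\notin Z_e$ if and only if, for some $\varepsilon>0$, the function $f_\fs$ is an $e$th power on $v(x-\alpha)<b+\varepsilon$ and $f/f_\fs$ is an $e$th power on $v(x-\alpha)>b-\varepsilon$. In that case $e\mid m(\fs)$.
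\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, any neighborhood of $\eta_{\alpha,b}$ contains the circles $v(x-\alpha)=b'$ for all rational $b'\neq b$ close to $b$. On these circles, the Motzkin factorization of $f$ has exponent $m(\fs)$, and its unit factors are $f_\fs/(x-\alpha)^{m(\fs)}$ and a scalar multiple of $f/f_\fs$. Apply uniqueness once with $b'>b$ and once with $b'<b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(a)]
We have $f_\fs=(x-\alpha)^{m(\fs)}f_+(\gamma_+/(x-\alpha))$, and $f/f_\fs$ is a scalar multiple of $f_-((x-\alpha)/\gamma_-)$. The first assertion follows from Lemma \ref{lemma separate} and \eqref{eq fibre}. If $\fs$ is $n$-viable, then $f$ is an $n$th power on the whole annulus, so the cover is trivial there.
\end{proof}

\subsection{The toric rank}

Let $T$ be the convex hull of $\RR\cup\{\infty\}$. Its edges correspond to the clusters. By simultaneous semistable reduction \cite[Theorem A]{ABBR}, there is a finite tree $\Sigma\supseteq T$, with vertices of type $1$ or $2$, such that $\pi^{-1}(\Sigma)$ is a skeleton of $Y$ whose edges map homeomorphically to edges of $\Sigma$. This graph is connected, and its first Betti number is the toric rank. By \eqref{eq fibre}, each $Z_e\cap\Sigma$ is a subgraph of $\Sigma$.

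The same theorem applies to the components of the covers $y^e=f_\pm(z)$, with $0$ and $\infty$ marked. Together with Lemma \ref{lemma separate}, it shows that the numbers $b_e(f_\pm)$ are rational.

\begin{lemma}\label{lemma components}
For each divisor $e>1$ of $n$, the graph $Z_e\cap\Sigma$ has $c_e$ connected components.
\end{lemma}

\begin{proof}
If a point of $\Sigma\smallsetminus T$ lies outside $Z_e$, then so do all the points that it separates from $T$, by Lemma \ref{lemma separate} with $\fs=\varnothing$. Hence every component of $Z_e\cap\Sigma$ meets $T$, necessarily in a connected set. It suffices to count the components of $Z_e\cap T$.

Suppose that such a component $C$ misses $\BB_e$, so that it contains no leaf of $T$. In each direction of $T$ leaving $C$, choose a nearby point outside $Z_e$ and interior to an edge. The point towards $\infty$ lies on the edge of a cluster $\fs$, and the others lie on the edges of clusters $\fc_i$ with $\fs=\bigsqcup\fc_i$. By Lemma \ref{lemma separate}, the functions $f/f_\fs$ and $f_{\fc_i}$ are all $e$th powers near $C$. So is their product $f$, a contradiction.

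Thus every component meets $\BB_e$. Two points of $\BB_e$ lie in different components exactly when some edge between them has an interior point outside $Z_e$. This cannot be one of the two terminal edges, whose weights are not divisible by $e$. By Theorem \ref{thm main}(a), it therefore happens exactly when an $e$-viable cluster separates the two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(b)]
By \eqref{eq fibre}, the number $|\pi^{-1}(\eta)|$ is the sum of $\varphi(e)$ over the $e\mid n$ with $\eta\notin Z_e$. Counting vertices and edges, and using $Z_1=\varnothing$, we get
\[
\chi(\pi^{-1}(\Sigma))=\sum_{e\mid n}\varphi(e)\big(\chi(\Sigma)-\chi(Z_e\cap\Sigma)\big)=1-\sum_{e\mid n,\ e>1}\varphi(e)(c_e-1).\qedhere
\]
\end{proof}

\section{The largest threshold}\label{sec largest}

We first reduce the study of $B_e(f,\fs)$ to that of one summand. We then see how this summand changes when a subcluster is translated.

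\subsection{Configurations}\label{sec configurations}

A \emph{configuration} is a finite set $\fs\subset\OO$ of depth $0$, with integer weights whose sum is divisible by $e$. A \emph{copy} of $\fs$ is a configuration with the same cluster picture. We write
\[
F_\fs(z)=\prod_{a\in\fs}(1-az)^{m_a}\in\UU,\qquad b_e(\fs)=b_e(F_\fs).
\]
Since $f_\fs(x)=x^{m(\fs)}F_\fs(1/x)$, the number $b_e(\fs)$ is the least $b\geq0$ such that $f_\fs$ is an $e$th power on $v(x)<-b$. It is therefore invariant under translation by $\OO$.

If $\fs$ is an internal cluster with $e\mid m(\fs)$, then $f_+$ and $f_-$ are the series attached to the configurations $\gamma_+^{-1}(\fs-\alpha)$ and $\gamma_-\fs^\vee$. For roots $a,a'\notin\fs$ we have
\[
v\big((a-\alpha)^{-1}-(a'-\alpha)^{-1}\big)=v(a-a')-v(a-\alpha)-v(a'-\alpha),
\]
and $v(a-\alpha)$ is read off from the distance of $(a-\alpha)^{-1}$ to $0\in\fs^\vee$. So giving the cluster picture of $\RR$ is equivalent to giving those of $\fs$ and $\fs^\vee$. Consequently, as $f$ varies with fixed cluster picture, \emph{the two configurations range independently over all their copies}, up to translation.

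\subsection{Translating subclusters}

Let $\fs$ be a configuration and put $M=M_e(\fs)$. Choose $\alpha_\fc\in\fc$ for every cluster $\fc\subseteq\fs$. Let $\mathcal C$ be the set of $\fc\subsetneq\fs$ with $\tau(e_\fc)-d_-(\fc)=M$, and put
\[
\ell=\sum_{\fc\in\mathcal C}\frac{m(\fc)}{e}(\alpha_{\fc'}-\alpha_\fc).
\]

\begin{prop}\label{prop upper}
We have $b_e(\fs)\leq M$. If $M>0$, we also have the following.
\begin{enumerate}[(a)]
\item Each term of $\ell$ has valuation at least $\frac1{p-1}-M$, and $b_e(\fs)=M$ if and only if $v(\ell)=\frac1{p-1}-M$.
\item Every rational $b$ with $b_e(\fs)<b\leq M$ equals $b_e(\fs^*)$ for some copy $\fs^*$ of $\fs$.
\end{enumerate}
\end{prop}

\begin{proof}
The weight of a non-singleton cluster is the sum of the weights of its children, so
\begin{equation}\label{eq telescope}
F_\fs=(1-\alpha_\fs z)^{m(\fs)}\prod_{\fc\subsetneq\fs}(1+w_\fc)^{m(\fc)},\qquad 1+w_\fc=\frac{1-\alpha_\fc z}{1-\alpha_{\fc'}z}.
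\end{equation}
The first factor is an $e$th power. As $v(\alpha_{\fc'}-\alpha_\fc)\geq d_-(\fc)$, Lemma \ref{lemma basic} shows that the factor indexed by $\fc$ has $b_e\leq(\tau(e_\fc)-d_-(\fc))^+$. Hence $b_e(\fs)\leq M$.

For (a), we may discard the factors not indexed by $\mathcal C$, since they have $b_e<M$. For $\fc\in\mathcal C$ we have $p\mid e_\fc$, $v(m(\fc)/e)=-v(e_\fc)$, and $v_M(w_\fc)\geq\tau(e_\fc)>\frac1{p-1}$. This gives the bound on the terms of $\ell$, and also
\[
v_M\big(\log(1+w_\fc)-(\alpha_{\fc'}-\alpha_\fc)z\big)>\tau(e_\fc).
\]
The $e$th root of the remaining product is thus $\exp(\ell z)\exp(R)$, where $R$ converges on $v(z)>0$ and $v_M(R)>\frac1{p-1}$. By continuity of $b\mapsto v_b(R)$, the series $\exp(R)$ is a unit on $v(z)>M-\varepsilon$ for some $\varepsilon>0$. The series $\exp(\ell z)$ converges exactly for $v(z)>\frac1{p-1}-v(\ell)$, which proves (a).

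For (b), choose $\fc\in\mathcal C$ and translate its points by an element $\epsilon$ with
\[
v(\epsilon)=\tau(e_\fc)-b=d_-(\fc)+M-b.
\]
The result is a copy $\fs^*$; if $b=M$, we choose $\epsilon$ so that $\fc$ avoids the residue discs of its siblings. Compare the two products \eqref{eq telescope}, keeping the points $\alpha_\fd$ with $\fd\not\subseteq\fc$ fixed (the identity holds whether or not they lie in $\fd$). We find
\[
\frac{F_{\fs^*}}{F_\fs}=\Big(1-\frac{\epsilon z}{1-\alpha_\fc z}\Big)^{m(\fc)}\prod_{\fd\subsetneq\fc}\Big(1+\frac{\epsilon(\alpha_{\fd'}-\alpha_\fd)z^2}{(1-(\alpha_{\fd'}+\epsilon)z)(1-\alpha_\fd z)}\Big)^{m(\fd)}.
\]
The first factor has $b_e=b$. Each other factor has $b_e\leq\frac12(M-v(\epsilon))^+\leq b/2$. As $b_e(\fs)<b$, Lemma \ref{lemma basic}(b) gives $b_e(\fs^*)=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(c)]
The description of the interval follows from \S\ref{sec configurations} and Proposition \ref{prop upper}.

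To attain all maxima at once, fix a scalar $\gamma_\fc$ of valuation $d_+(\fc)$ for each non-singleton cluster. Up to translation, the sets of roots with the given cluster picture are given by
\[
a=\sum_{\fc\ni a,\ \fc\neq\RR}\gamma_{\fc'}u_\fc,
\]
where $u_\fc\in\OO$ and the residues $\bar u_\fc$ of siblings are distinct. These residues range over a non-empty open subset $V$ of an affine space over $k$. A difference of two distinct roots, divided by the appropriate $\gamma_\fc$, reduces to a difference $\bar u_{\fc_1}-\bar u_{\fc_2}$ for two siblings, which is a unit on $V$.

For the configurations coming from $\fs$ and $\fs^\vee$, each term of $\ell$ is a constant times a Laurent monomial in differences of roots. The condition in Proposition \ref{prop upper}(a) is therefore the non-vanishing of a regular function on $V$. This function is not identically zero, by Proposition \ref{prop upper}(b). As $V$ is irreducible, the finitely many conditions hold simultaneously for some $f$. A cluster that is $e$-viable for this $f$ is $e$-viable for every polynomial with the same picture, so the last assertion follows from part (b).
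\end{proof}

\section{The smallest threshold}\label{sec smallest}

Throughout this section $p\mid e$. We first minimize $b_e$ over all lifts of a given power series over $k$. We then move the points of a configuration so as to imitate the best lift.

\subsection{Optimal lifts of power series}

\begin{thm}\label{thm lifts}
For $\bar F\in1+zk[[z]]$, the minimum of $b_e(F)$ over the lifts $F\in\UU$ of $\bar F$ is $\mu_e(\bar F)$.
\end{thm}

Roots of order prime to $p$ exist in $\UU$, so we may assume that $e=p^r$. We write $\tau=r+\frac1{p-1}$, and we let $E(z)=\exp(\sum_{a\geq0}z^{p^a}/p^a)\in\UU$ be the Artin--Hasse series.

\begin{lemma}\label{lemma young}
Let $G\in1+zK[[z]]$ satisfy $v_b(G)\geq0$. Suppose that $zG'/G=c\,\Omega$, where $v(c)<0$, $\Omega\in\OO[[z]]$, and $\bar\Omega$ has finite order $j$. Then $v(c)+jb\geq\frac1{p-1}$.
\end{lemma}

\begin{proof}
The series $\Omega_l=z^lG^{(l)}/G$ satisfy $\Omega_{l+1}=z\Omega_l'+(c\,\Omega-l)\Omega_l$. By induction, $\Omega_l/c^l$ is integral and reduces to $\bar\Omega^l$. Hence $v_b(\Omega_l)\leq l(v(c)+jb)$. On the other hand, $v_b(G)\geq0$ implies $v_b(\Omega_l)\geq v(l!)$. Now let $l\to\infty$.
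\end{proof}

\begin{lemma}\label{lemma lift}
For $0\leq i<r$, the series $1+z^{p^i}$ has a lift $G_i\in\UU$ with $b_e(G_i)\leq(\tau-i)/p^i$.
\end{lemma}

\begin{proof}
Given $c\in K^\times$ and an integer $s\geq0$, let $\zeta$ be a primitive $p^{s+1}$th root of unity, and choose $u$ with $e(\zeta^{p^s}-1)u^{p^s}/p^s=c$. Then
\[
\frac{E(\zeta uz)}{E(uz)}=\exp\Big(\frac{cz^{p^s}+P_{c,s}(z)}{e}\Big),\qquad P_{c,s}(z)=e\sum_{a<s}(\zeta^{p^a}-1)\frac{(uz)^{p^a}}{p^a}.
\]
We have $v(\zeta^{p^a}-1)=p^{a-s}/(p-1)$ for $a\leq s$, and so $-p^sv(u)=\tau-s-v(c)$. It follows that
\begin{enumerate}[(1)]
\item the exponential above has $v_b\geq0$ whenever $p^sb\geq\tau-s-v(c)$; and
\item the coefficient of $z^{p^a}$ in $P_{c,s}$ has valuation $r-a-p^{a-s}(r-s-v(c))$.
\end{enumerate}

Write $\log(1+z^{p^i})=\sum_{l\geq1}c_lz^{lp^i}$. For each $l$, put $m=v(l)=-v(c_l)$ and $s=(i-m)^+$, and let $P_l=P_{c_l,s}(z^{lp^{i-s}})$. Define
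\[
G_i=(1+z^{p^i})\exp\Big(\sum_{l\geq1}P_l\Big).
\]
If $s=0$ then $P_l=0$. Otherwise $s=i-m$, and by (2) the coefficients of $P_l$ have valuation at least
\[
r-s+1-\tfrac12(r-s+m)=1+\tfrac12(r-i)>\tfrac1{p-1}.
\]
Thus $G_i$ is a lift of $1+z^{p^i}$.

Since $\tau-i\geq\frac p{p-1}$ and $l\geq p^m$, we have $(l-1)(\tau-i)\geq pm\geq2m\geq i-s+m$. In other words $l(\tau-i)\geq\tau-s+m$. By (1), each factor $\exp((c_lz^{lp^i}+P_l)/e)$ of $G_i^{1/e}$ has $v_b\geq0$ for $b=(\tau-i)/p^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lifts}]
Let $E_0$ be either $E$ or $1+z$. Every $F\in\UU$ is uniquely a product $\prod_{j\geq1}E_0(g_jz^j)$ with $g_j\in\OO$. For each $i$, the least exponent of $\bar F$ not divisible by $p^{i+1}$ is the least $j$ not divisible by $p^{i+1}$ with $\bar g_j\neq0$. The maximum defining $\mu_e(\bar F)$ is attained at such a least exponent, so it may be computed with $\bar g_j$ in place of $\bar F_j$.

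We first construct a lift. Take $E_0=1+z$, and consider an index $j=\kappa p^i$ with $p\nmid\kappa$ and $\bar g_j\neq0$. If $i<r$, lift $1+\bar g_jz^j$ to $G_i(g_j^{1/p^i}z^\kappa)$, which has $b_e\leq(\tau-i)/j$. If $i\geq r$, lift it to $(1+g_j^{1/e}z^{j/e})^e$. The product of these lifts converges $z$-adically and has $b_e\leq\mu_e(\bar F)$.

Now let $F$ be any lift, and take $E_0=E$. We may assume that $\mu_e(\bar F)>0$. Let the maximum be attained at $j=\kappa p^i$, with $p\nmid\kappa$ and $i<r$, and put $h_a=g_{\kappa p^a}$. Then $h_i$ is a unit and $h_a\in\fm$ for $a<i$. Let $H=\prod_aE(h_az^{p^a})$.

The series $H(z^\kappa)$ is obtained from $F$ by keeping only the terms of $\log F$ of degrees $\kappa p^l$. The product expansion shows that this operation preserves $\UU$. It commutes with taking $e$th roots and with scaling $z$, so Lemma \ref{lemma basic}(a) gives $b_e(H)\leq\kappa b_e(F)$. It is therefore enough to show that $b=b_e(H)$ satisfies $p^ib\geq\tau-i$.

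Suppose not. We have
\[
zH'/H=\sum_{l\geq0}\omega_lz^{p^l},\qquad\omega_l=\sum_{a\leq l}p^ah_a^{p^{l-a}}.
\]
From $v_b(H^{1/e})\geq0$ we get $v(\omega_l)\geq r-p^lb$. For $l<i$ this gives $v(\omega_l)>r-(\tau-i)/p\geq i$, because $\tau-i\leq2(r-i)$. By induction on $a$, we obtain $v(p^ah_a)>i$ for all $a<i$. Hence $v(\omega_l)=i$ for all $l\geq i$. So $p^{-i}zH'/H$ is integral, with reduction of order $p^i$. Lemma \ref{lemma young}, applied to $H^{1/e}$ with $c=p^{i-r}$, gives $p^ib\geq\tau-i$, a contradiction.
\end{proof}

\subsection{Moving the roots}

\begin{prop}\label{prop moving}
Let $\fs$ be a configuration. Suppose that $F_\fs=Q^e(1+cw)$, where $Q\in\UU$, $c\in\OO$, $w\in z\OO[[z]]$ and $\bar w'\neq0$. Let $W\in z\OO[[z]]$ satisfy $\bar W=\bar w$. For every small enough rational $b>0$, there is a copy $\fs^*$, pointwise congruent to $\fs$ modulo $\fm$, such that on the disc $v(z)\geq b$ we have
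\[
F_{\fs^*}=Q_*^e\,\big(1+cW(z(1+\theta_0))\big),
\]
where $Q_*$ is a unit with $Q_*(0)=1$, and $\theta_0$ is analytic with $v_b(\theta_0)>0$.
\end{prop}

\begin{proof}
Let $C$ be the circle $v(z)=b$. Let $\GG$ be the group of its automorphisms $z\mapsto z(1+\theta)$, where the \emph{parameter} $\theta$ is analytic on $C$ with $v_b(\theta)>0$. Let $\GG_0$ and $\GG_\infty$ be the subgroups in which $\theta$ is a power series in $z$ and in $x=1/z$ respectively.

We first find $\psi\in\GG$ with $w=W\circ\psi$. Put $W_l=z^lW^{(l)}/l!\in\OO[[z]]$, and let $s$ be the order of $\bar W_1$. For small $b$, the series $W_1$ is a unit on $C$ with $v_b(W_1)=sb$, and $v_b(w-W)>2sb$. By Taylor's formula, the equation to be solved is
\[
\theta=W_1^{-1}\Big(w-W-\sum_{l\geq2}W_l\theta^l\Big).
\]
The right-hand side is a contraction of the ball $v_b(\theta)\geq v_b(w-W)-sb$, so a solution exists.

Next we factor $\psi$. When elements of $\GG$ with parameters $\theta_1,\theta_2$ are composed, the parameters add up to an error of valuation at least $v_b(\theta_1)+v_b(\theta_2)$. Splitting $\theta$ into its parts of non-negative and of negative degree, we get $\psi\in\GG_0\psi_1\GG_\infty$, where the parameter of $\psi_1$ has valuation at least $2v_b(\theta)$. Iterating and passing to the limit gives $\psi=\psi_0\circ\psi_\infty$ with $\psi_0\in\GG_0$ and $\psi_\infty\in\GG_\infty$.

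In the coordinate $x$, the map $\psi_\infty$ is an isometric automorphism of the disc $v(x)\geq-b$, congruent to the identity on $\OO$. Let $\fs^*=\psi_\infty(\fs)$. Comparing divisors gives $f_\fs\circ\psi_\infty^{-1}=Uf_{\fs^*}$, with $U$ a unit on that disc. On $C$, the left-hand side is $1+cW\circ\psi_0$ times an $e$th power. Therefore
\[
U\cdot\frac{F_{\fs^*}}{1+cW\circ\psi_0}
\]
is an $e$th power on $C$. The second factor is a unit on $v(z)\geq b$ with constant term $1$. By uniqueness of the Motzkin factorization, it is an $e$th power there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(d)]
The first inequality follows from Theorem \ref{thm lifts}. For the rest, by \S\ref{sec configurations} it suffices to treat a configuration $\fs$ with $N>0$ children of weight prime to $p$. Writing $z=1/x$ and summing over the children, we have
\begin{equation}\label{eq dlog}
\frac{d\bar F_\fs}{\bar F_\fs}=\sum_\fc\frac{m(\fc)\,dx}{x-\bar\alpha_\fc}.
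\end{equation}
This differential has exactly $N$ poles, all simple. It is thus non-zero and vanishes to order at most $N-2$ at $z=0$. So $\bar F_\fs$ has an exponent $j\leq N-1$ prime to $p$, and $\mu_e(\bar F_\fs)\geq\tau(e)/(N-1)$.

Let $F^\dagger$ be an optimal lift of $\bar F_\fs$. Apply Proposition \ref{prop moving} with $Q=c=1$, $w=F_\fs-1$, $W=F^\dagger-1$ and $b<\mu_e(\bar F_\fs)$. The resulting copy has $\bar F_{\fs^*}=\bar F_\fs$ and $b_e(\fs^*)=b_e(F^\dagger)=\mu_e(\bar F_\fs)$.
\end{proof}

\section{The hyperelliptic case}\label{sec hyperelliptic}

In this section $e=p=2$. Changing a weight by an even integer multiplies $F_\fs$ by a square, so we give every point weight $1$. We attach two numbers to a configuration and find their possible values by induction on the cluster picture.

\subsection{Types of configurations}\label{sec types}

Each configuration has a \emph{totally odd decomposition} $F_\fs=q^2+\rho$, where $q\in\UU$ is a polynomial and $\rho\in\OO[z]$ has only terms of odd degree \cite[\S4.3]{FY}. Indeed, factor the even part of $F_\fs$ as $A(z)A(-z)$ with $A\in\UU$ a polynomial, and take $q=A_{\mathrm{even}}+\sqrt{-1}\,A_{\mathrm{odd}}$. Fix such a decomposition and put
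\[
\ft_\fs(b)=v_b(\rho)\qquad(b\geq0).
\]
This function is concave and piecewise linear, with positive odd slopes. We say that $\fs$ has \emph{type} $(t,j)$ if $t<2$ and $\ft_\fs(b)=t+(2j-1)b$ for small $b$. In that case $F_\fs=q^2(1+cw)$ with $v(c)=t$, $w\in z\OO[[z]]$ and $\bar w$ of order $2j-1$.

The following lemma restates facts from \cite[\S\S4.3, 6.3]{FY} in the form we need. Part (a) identifies $B_2(f,\fs)$ with the threshold $B_{f,\fs}$ of \cite[\S6.4]{FY}.

\begin{lemma}\label{lemma type}
Let $\fs$ be a configuration.
\begin{enumerate}[(a)]
\item The number $b_2(\fs)$ is the least $b\geq0$ with $\ft_\fs(b)\geq2$.
\item Suppose that $F_\fs=Q^2(1+cw)$, where $Q\in\UU$, $0\leq v(c)<2$, $w\in z\OO[[z]]$, and $\bar w'$ has order $2j-2$. Then $\fs$ has type $(v(c),j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At an irrational $b$ in the range of convergence, every non-zero series has a unique dominant term. If $v_b(R^2+2R)<2$, then $v_b(R)<1$, so the dominant term of $(1+R)^2-1$ is that of $R^2$ and has even degree.

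For (a), the binomial series for $(1+\rho/q^2)^{1/2}$ converges on $v(z)>b$ if $\ft_\fs(b)\geq2$. Conversely, for irrational $b>b_2(\fs)$, the dominant term of $\rho/q^2$ has odd degree, and the observation above forces $\ft_\fs(b)\geq2$.

For (b), choose $R\in z\OO[z]$ such that $\bar R^2$ is the part of $\bar w$ of degree less than $2j-1$. Dividing $1+cw$ by $(1+\sqrt cR)^2$ replaces $w$ by $(w-R^2-2R/\sqrt c)/(1+\sqrt cR)^2$. As $v(2/\sqrt c)>0$, we may thus assume that $\bar w$ has order $2j-1$. For small irrational $b$, both $cw$ and $\rho/q^2$ then have dominant terms of odd degree, and $v_b(cw)=v(c)+(2j-1)b<2$. Since $(1+cw)/(1+\rho/q^2)$ is a square, the observation forces $v_b(\rho)=v_b(cw)$.
\end{proof}

When all children of $\fs$ are even, we write them as $\alpha_i+\gamma_i\fs_i$, where each $\fs_i$ is a configuration and $\delta_i=v(\gamma_i)>0$. With $y_i=z/(1-\alpha_iz)=1/(x-\alpha_i)$, we have
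\begin{equation}\label{eq merge}
F_\fs(z)=\prod_i(1-\alpha_iz)^{|\fs_i|}F_{\fs_i}(\gamma_iy_i).
\end{equation}
In particular, if $b_2(\fs_i)\leq\delta_i$ for all $i$, then $b_2(\fs)=0$.

\begin{lemma}\label{lemma merge}
Let $\fs$ be a configuration.
\begin{enumerate}[(a)]
\item Suppose that $\fs$ has $2h>0$ odd children, and let $A\in k[x]$ be the monic polynomial whose roots are their residues. Write $A'=S^2$. Then $\fs$ has type $(0,h-\deg S)$.
\item Suppose that all children are even, and let $0<v(c)<2$. Suppose that
\[
F_{\fs_i}(\gamma_iy)=Q_i(y)^2(1+cw_i(y))
\]
with $Q_i\in\UU$ and $w_i\in y\OO[[y]]$, where the $\bar w_i=\sum_ls_{il}^2y^{2l-1}$ are odd polynomials, not all zero. Then $\fs$ has type $(v(c),j)$, where $j$ is the order of vanishing at $\infty$ of
\[
S=\sum_{i,l}s_{il}(x-\bar\alpha_i)^{-l}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the differential \eqref{eq dlog} is $S^2dx/A$, which has order $2(h-\deg S)-2$ at $\infty$. In (b), equation \eqref{eq merge} gives $F_\fs=Q^2(1+cw)$ with $\bar w=\sum\bar w_i(y_i)$. So $d\bar w=S^2dx$, which has order $2j-2$ at $\infty$. In both cases Lemma \ref{lemma type}(b) applies.
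\end{proof}

\subsection{Realizing the types}

\begin{prop}\label{prop types}
Let $\fs$ be a configuration with $L(\fs)=(\lambda_1,\dots,\lambda_h)$.
\begin{enumerate}[(a)]
\item For rational $t<2$, some copy of $\fs$ has type $(t,j)$ if and only if $1\leq j\leq h$ and $\lambda_j\leq t\leq\lambda_h$.
\item The minimum of $b_2$ over the copies of $\fs$ is $(2-\lambda_h)^+/(2h-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove both parts by induction on $|\fs|$. For a series $w$, we write $w_{\geq s}$ for its part of degree at least $s$.

\emph{Part (a) when there are odd children.} Lemma \ref{lemma merge}(a) shows that every copy has a type $(0,j)$ with $1\leq j\leq h$. Given $j$, choose coprime monic polynomials $S_0,S\in k[x]$ of degrees $h$ and $h-j$. The polynomial $A=S_0^2+xS^2$ has derivative $S^2$ and is separable. Translate the odd children so that their residues are the roots of $A$, and translate the even children to other distinct residue classes. This copy has type $(0,j)$.

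\emph{Necessity in (a) when all children are even.} Write $L(\fs_i)=(\lambda_{i,1},\dots,\lambda_{i,h_i})$ and $\lambda'_{i,l}=\lambda_{i,l}+(2l-1)\delta_i$, so that $\lambda_h=\min_i\lambda'_{i,h_i}$. Put $t_i=\min\{2,\ft_{\fs_i}(\delta_i)\}>0$. If $t_i<2$, let $2l_i-1$ be the left derivative of $\ft_{\fs_i}$ at $\delta_i$. We claim that
\begin{equation}\label{eq transport}
t_i\leq\lambda'_{i,h_i},\qquad\text{and if }t_i<2\text{ then }l_i\leq h_i\text{ and }\lambda'_{i,l_i}\leq t_i.
\end{equation}
If $\ft_{\fs_i}(0)\geq2$, then $\lambda_{i,h_i}\geq2$ by (b) for $\fs_i$, and the claim is clear. Otherwise $\fs_i$ has a type $(t_0,j_0)$ satisfying (a). Concavity gives $t_i\leq t_0+(2j_0-1)\delta_i$, and if $t_i<2$ it also gives $l_i\leq j_0$ and $t_i\geq t_0+(2l_i-1)\delta_i$. This proves \eqref{eq transport}.

Let $t=\min t_i$, so that $t\leq\lambda_h$. If $t=2$, then $b_2(\fs)=0$ and $\lambda_h\geq2$. If $t<2$, apply Lemma \ref{lemma merge}(b), with $v(c)=t$, to the totally odd decompositions of the $F_{\fs_i}$. The polynomial $\bar w_i$ has degree $2l_i-1$ if $t_i=t$, and is zero otherwise. The rational function $S$ thus has degree $\sum_{t_i=t}l_i$, and $\fs$ has a type $(t,j)$ with $j\leq\sum_{t_i=t}l_i$. By \eqref{eq transport}, at least $j$ entries of $L(\fs)$ are at most $t$, as required.

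\emph{Sufficiency in (a) when all children are even.} Let $\lambda_j\leq t\leq\lambda_h$ with $t<2$, and choose $c$ of valuation $t>0$. Let $j_i$ be the number of $l$ with $\lambda'_{i,l}\leq t$. Since $\sum j_i\geq j$, there is a rational function $S=\sum s_{il}(x-\bar\alpha_i)^{-l}$ with a pole of exact order $j_i$ at each $\bar\alpha_i$ and a zero of order $j$ at $\infty$. We shall replace each $\fs_i$ by a copy satisfying the hypothesis of Lemma \ref{lemma merge}(b) for these $s_{il}$.

If $j_i=0$, then $t_i>t$ by \eqref{eq transport}, and any copy will do. Suppose that $j_i>0$. Lift $\sum_ls_{il}^2y^{2l-1}$ to $P\in y\OO[y]$ of degree $2j_i-1$, and put $\tilde P(z)=cP(z/\gamma_i)$. The leading coefficient of $\tilde P$ has valuation
\[
t_0=t-(2j_i-1)\delta_i\geq\lambda_{i,j_i},
\]
and its other coefficients have larger valuation. There are two cases.
\begin{enumerate}[(i)]
\item If $t_0\leq\lambda_{i,h_i}$, choose by induction a copy $\fs_i$ of type $(t_0,j_i)$, and write $F_{\fs_i}=q^2(1+c_0w)$ with $v(c_0)=t_0$. After multiplying $\fs_i$ by a unit, the reductions of $w$ and $\tilde P/c_0$ agree modulo $z^{2j_i}$. Put $W=\tilde P/c_0+w_{\geq2j_i}$.
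\item If $t_0>\lambda_{i,h_i}$, then $j_i<h_i$ because $t\leq\lambda'_{i,h_i}$. Hence $\lambda'_{i,h_i}>t$. Choose a copy $\fs_i$ of type $(\lambda_{i,h_i},h_i)$, and write $F_{\fs_i}=q^2(1+c_0w)$ with $v(c_0)=\lambda_{i,h_i}$. Put $W=\tilde P/c_0+w_{\geq2h_i-1}$.
\end{enumerate}
In both cases $W\in z\OO[[z]]$, $\bar W=\bar w$ and $v_{\delta_i}(c_0W-\tilde P)>t$. So $c^{-1}c_0W(\gamma_iy)$ is integral and reduces to $\bar P$. Now apply Proposition \ref{prop moving} with $b<\delta_i$. The substitution $z\mapsto z(1+\theta_0)$ does not change this reduction, so we obtain the required copy.

\emph{Part (b).} We have seen that a copy either has $b_2=0$, in which case $\lambda_h\geq2$, or has a type satisfying (a). In the second case concavity gives $\ft_\fs(b)\leq\lambda_h+(2h-1)b$. The lower bound follows from Lemma \ref{lemma type}(a).

If $\lambda_h<2$, take a copy of type $(\lambda_h,h)$ and apply Proposition \ref{prop moving} with $W=w_{\geq2h-1}$ and $b$ small. The binomial series shows that the new copy has $b_2\leq(2-\lambda_h)/(2h-1)$. If $\lambda_h\geq2$, then all children are even and $\lambda'_{i,h_i}\geq2$ for all $i$. By induction we may choose the children with $b_2(\fs_i)\leq\delta_i$, and then $b_2(\fs)=0$.
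\end{proof}

\begin{proof}[Proof of Theorem \ref{thm hyperelliptic}]
By Definition \ref{dfn list}, the entry $\lambda_1$ is the minimum of $d_-(\fc)-d_+(\fs)$ over the odd clusters $\fc\subset\fs$. Thus $M_2(\fs)=(2-\lambda_1)^+$, and similarly for $\fs^\vee$. The theorem follows from Theorem \ref{thm main}(c), Proposition \ref{prop types}(b) and \S\ref{sec configurations}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor determined}]
For every $f$, the set of $2$-viable clusters lies between the two sets in the statement. If these give the same classes, the toric rank is determined by Theorem \ref{thm main}(b). Otherwise, take $f_0$ attaining all the maxima. Some $\fs$ with $\delta(\fs)>B_\fs^{\min}$ separates two points that are equivalent for $f_0$. A polynomial attaining $B_\fs^{\min}$ then has more classes than $f_0$, and hence larger toric rank.
\end{proof}

\section{Computations for particular cluster pictures}\label{sec examples}

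We give three examples: the sharp form of \eqref{eq FY} in every degree, an effect that appears only in higher degree, and a gap among the possible toric ranks.

\begin{ex}
Let $f$ be squarefree of degree $N$ prime to $p$, with exactly one internal cluster $\fs$. Suppose that $p\mid e$ and that $e$ divides $|\fs|$. The integers $|\fs|-1$ and $N-|\fs|$ are prime to $p$, so we can arrange that $\bar f_+=1-z^{|\fs|-1}$ and $\bar f_-=1-z^{N-|\fs|}$. By Theorem \ref{thm main}(c),(d), the possible thresholds are exactly the rational numbers $B$ with
\[
\frac{\tau(e)}{|\fs|-1}+\frac{\tau(e)}{N-|\fs|}\leq B\leq2\tau(e).
\]
For $e=p=|\fs|=2$ and $N=5$ this is the interval $[\frac83,4]$, in agreement with \cite[\S9.2]{FY}.
\end{ex}

\begin{ex}
Let $p=2$ and $e=2^r$, and consider configurations of four points $a_i$ with distinct residues. For the weights $(1,1,1,-3)$ we can have $\bar F=1-z^3$, so the least value of $b_e$ is $(r+1)/3$.

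For the weights $(1,1,-1,-1)$, the linear term of $\bar F$ vanishes exactly when $\bar a_1+\bar a_2=\bar a_3+\bar a_4$. In that case $\bar F=1+cz^2+c(\bar a_3+\bar a_4)z^3+\cdots$ with both coefficients non-zero. The least value of $b_e$ is therefore $\max\{(r+1)/3,\ r/2\}$. For $r\geq3$ the two minima differ, although the distances are the same and all weights are odd.
\end{ex}

\begin{ex}
Let $n=p=2$ and $g\geq3$. Let $\RR$ consist of one root together with a cluster of cardinality $2g$ and relative depth $\frac52$. Let the children of that cluster be $g-2$ pairs of relative depth $\frac52$ and a cluster $\mathfrak q$ of four equidistant roots with relative depth $1$.

For the configuration given by $\mathfrak q$ we have $\ft_{\mathfrak q}(b)=\min\{3b,\sigma+b\}$ with $0\leq\sigma\leq\infty$, so $b_2(\mathfrak q)=\max\{\frac23,2-\sigma\}$. By Propositions \ref{prop upper} and \ref{prop types}, every rational $\sigma\in[0,\frac43)$ occurs. Put $t=\min\{2,\sigma+1\}$.

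Each of the $g-1$ clusters of relative depth $\frac52$ has a pair on one side, with $b_2=2$. Its other side has $b_2=2-t$, by \eqref{eq merge} and Lemma \ref{lemma merge}(b). All these clusters are thus viable if $\sigma>\frac12$, and none is otherwise. The cluster $\mathfrak q$ can be viable only if $\sigma>1$. By Theorem \ref{thm main}(b), the toric ranks occurring for this cluster picture are exactly $0$ and $g-1$. So the possible toric ranks need not form an interval, even though the possible thresholds do.
\end{ex}

\end{document}
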